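\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Aodd}{\cA_{\mathrm{odd}}}
\newcommand{\Atwo}{\cA_{2}^{\leq 2}}
\newcommand{\MSp}{\mathit{MSp}}
\newcommand{\MString}{\mathit{MString}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\MOc}[1]{MO\langle #1\rangle}
\newcommand{\MUc}[1]{MU\langle #1\rangle}
\newcommand{\BOc}[1]{BO\langle #1\rangle}
\newcommand{\uR}{\underline{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
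\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The derived defect bases of string and symplectic bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the derived defect bases of Borel-equivariant string bordism and symplectic bordism, which Mathew, Naumann and Noel had computed away from the prime $2$. The $2$-groups which occur for string bordism are the elementary abelian groups and the abelian groups of rank at most two, exactly as for $\tmf$. Those which occur for symplectic bordism are the abelian ones. We also bound the defect bases of the higher covers $\MOc{n}$ from both sides. These grow without stabilizing, and every finite abelian $2$-group eventually appears. We close with a conjectural description of them.
\end{abstract}

\maketitle

\section{Introduction}
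\subsection{Background}
Quillen proved that the mod $p$ cohomology of a finite group is determined up to nilpotence by its elementary abelian subgroups \cite{Quillen}, and Hopkins, Kuhn and Ravenel proved that a complex oriented theory satisfies Artin induction from abelian subgroups \cite{HKR}. Mathew, Naumann and Noel explained both results by attaching to a ring spectrum $R$ a family of subgroups, its derived defect base. The theorems of Artin and of Quillen hold for $R^*(BG)$ with respect to this family \cite{MNN17}, \cite{MNN19}.

They also computed the family for most of the classical bordism theories. Their table \cite[\S1.2]{MNN19} gives it for framed bordism, $MO$, $MSO$, $\MSpin$, $MU$ and all $\MUc{n}$. For $\MSp$, and for $\MString$ and the higher covers $\MOc{n}$, it has entries only after $2$ is inverted. The prime $2$ is the hard one for these spectra, and their coefficient rings are unknown there.

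Our purpose is to supply the missing prime. We prove three things.
\begin{enumerate}
\item The $2$-groups in the derived defect base of $\MString$ are the elementary abelian groups and the abelian groups of rank at most two (Theorem~\ref{thm:String}).
\item For each $n$, the derived defect base of $\MOc{n}$ omits some abelian $2$-groups of rank three. Nevertheless, each finite abelian $2$-group lies in it once $n$ exceeds an explicit bound (Theorems~\ref{thm:Upper} and~\ref{thm:Lower}).
\item The $2$-groups in the derived defect base of $\MSp$ are the abelian ones (Theorem~\ref{thm:Symplectic}).
\end{enumerate}
The first and third statements settle the problem for string and symplectic bordism, for every finite group. For $\MOc{n}$ with $n>8$ we obtain bounds, but not the exact family.

We recall what we need from \cite{MNN17} and \cite{MNN19} in \S\ref{sec:Basics}. In \S\ref{sec:Mobius}, we use a single bundle over $BK\times S^1$ to kill geometric fixed points. This gives the result for $\MString$ and the upper bounds for $\MOc{n}$. The lower bounds occupy \S\ref{sec:Roots}, where we extract an approximate square root of the complex Thom class of $\xi\otimes\C$ and control its denominators. In \S\ref{sec:Symplectic}, we deduce the symplectic case from a splitting principle. The essential input there is a theorem of Bakuradze on Ray's torsion classes \cite{Bak97}. Finally, \S\ref{sec:Table} contains a conjecture for the higher covers.

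\subsection{Notation}
The letters $G$ and $K$ denote finite groups. The space $\BOc{n}$ is the $(n-1)$-connected cover of $BO$, and $\MOc{n}$ is its Thom spectrum, an $E_\infty$-ring. Thus $\MOc{n}=\MString$ for $5\leq n\leq 8$. The Thom spectrum of a virtual bundle $\xi$ over $Y$ is $Y^\xi$, and $\mu$ is the M\"obius line bundle over $S^1$. The functors $\tau_{\geq m}$ and $\tau_{<m}$ are the ordinary Postnikov truncations.

We name four classes of groups:
\begin{itemize}
\item $\cA$ consists of the abelian groups of prime power order;
\item $\Aodd$ consists of the members of $\cA$ of odd order;
\item $\Atwo$ consists of the abelian $2$-groups generated by two elements;
\item $\cE$ consists of the elementary abelian $2$-groups.
\end{itemize}

\section{Basic properties of derived defect bases}\label{sec:Basics}
Everything in this section is known. For a spectrum $R$, let $\uR=F(EG_+,R)$ be the genuine $G$-spectrum representing Borel $R$-cohomology.

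\begin{defn}[{\cite[\S1.2]{MNN19}}]
Let $\cF$ be a family of subgroups of $G$. A $G$-spectrum is \emph{$\cF$-nilpotent} if it lies in the thick tensor ideal generated by the $G/H_+$ with $H\in\cF$. The \emph{derived defect base} $\cD_G(R)$ is the smallest family for which $\uR$ is nilpotent.
\end{defn}

If $\cF$ is a class of finite groups, then $\cD(R)=\cF$ will mean that, for every $G$, the family $\cD_G(R)$ consists of the subgroups of $G$ lying in $\cF$. Inclusions are read in the same way.

We write $\Phi^KR$ for the geometric fixed points of the $K$-spectrum $\uR$. The functor $R\mapsto\Phi^KR$ is exact and lax symmetric monoidal. It therefore preserves $E_\infty$-rings and modules, and it commutes with smashing with a finite spectrum.

\begin{thm}[{\cite[Theorem 6.41]{MNN17}}]\label{thm:Criterion}
If $R$ is a ring spectrum, then $\uR$ is $\cF$-nilpotent if and only if $\Phi^KR\simeq\ast$ for all subgroups $K\notin\cF$.
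\end{thm}

\begin{cor}\label{cor:RingMaps}
A map of ring spectra $R\to R'$ gives an inclusion $\cD(R')\subset\cD(R)$.
\end{cor}

\begin{remark}\label{rmk:Euler}
Let $V$ be a positive multiple of the reduced real regular representation of $K$, and let $a_V\colon S^0\to S^V$ be the inclusion. Since $\Phi^KR=(S^{\infty V}\wedge\uR)^K$, a ring spectrum $R$ has $\Phi^KR\simeq\ast$ exactly when some power $a_V^N$ has zero image in $R^0(BK^{-NV})$. If $V$ is $R$-oriented, this says that its Euler class in $R^*(BK)$ is nilpotent.
\end{remark}

We will use the following entries of the table.

\begin{thm}[{\cite[\S1.2]{MNN19}}]\label{thm:Table}\mbox{}
\begin{enumerate}
\item $\cD(S^0)$ consists of the groups of prime power order.
\item $\cD(H\F_2)=\cE$.
\item $\cD(MU)=\cD(\MUc{n})=\cA$.
\item $\cD(\MOc{n}[1/2])=\Aodd$ for $n\geq2$.
\item The $2$-groups in $\cD(\tmf)$ are those in $\cE\cup\Atwo$.
\end{enumerate}
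\end{thm}

\begin{cor}\label{cor:Sandwich}
For $n\geq5$, we have
\[
\Aodd\cup\cE\cup\Atwo\subset\cD(\MOc{n})\subset\cA.
\]
\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:RingMaps} to $\MUc{n}\to\MOc{n}\to\MOc{n}[1/2]$ and to the string orientation $\MOc{n}\to\MString\to\tmf$ of \cite{AHR}.
\end{proof}

For $\MOc{n}$, then, the undecided groups are the abelian $2$-groups of rank at least three which are not elementary. The smallest is $C_4\times C_2\times C_2$.

\section{M\"obius obstructions and string bordism}\label{sec:Mobius}
We will show that $\Phi^K\MOc{n}$ vanishes by proving two facts which a non-trivial spectrum cannot satisfy together: it is an $H\F_2$-module, and it is annihilated by a finite complex with non-zero mod $2$ homology.

\subsection{The obstruction}
An equivariant bundle can be orientable while its fixed sub-bundle is not. The following definition isolates the case we need.

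\begin{defn}
A \emph{M\"obius obstruction} for $(K,n)$ is a virtual real representation $W$ of $K$ such that $\dim W^K$ is odd and the virtual bundle $W\otimes(1-\mu)$ over $BK\times S^1$ lifts to $\BOc{n}$.
\end{defn}

\begin{lemma}\label{lem:Mobius}
If $(K,n)$ has a M\"obius obstruction, then $\Phi^K\MOc{n}$ is an $H\F_2$-module.
\end{lemma}
\begin{proof}
Put $R=\MOc{n}$. View $W\otimes(1-\mu)$ as a virtual $K$-bundle over the trivial $K$-space $S^1$, and let $T$ be its Thom $K$-spectrum. The homotopy orbit spectrum $T_{hK}$ is the Thom spectrum of the corresponding bundle over $BK\times S^1$. The lift therefore gives a Thom class in $R^0(T_{hK})$, which is a $K$-map $T\to\uR$.

Let $u\in R^0(BK)$ be the restriction of this map to the fiber $S^0\to T$ over the base point. Multiplication by $u$ is an underlying equivalence of the cofree spectrum $\uR$, so it is an equivalence, and $u$ is a unit.

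The geometric fixed points of $T$ form the Thom spectrum of $W^K\otimes(1-\mu)$ over $S^1$. Because $\dim W^K$ is odd, this is the Moore spectrum $S^0/2$. The unit $\Phi^K(u)\in\pi_0\Phi^KR$ thus extends over $S^0/2$, and so $2=0$ in $\pi_0\Phi^KR$. By the theorem of Hopkins and Mahowald, an $E_2$-ring in which $2=0$ receives a ring map from $H\F_2$ \cite[\S4]{MNN15}.
\end{proof}

Our obstructions come from the real analogues of the bundles used to define cubical structures in \cite{AHS}. Let $\sigma_i$ be the tautological line bundle on the $i$th factor of $(\R P^\infty)^j$, and put
\[
\xi_j=(1-\sigma_1)\otimes\dots\otimes(1-\sigma_j).
\]

\begin{lemma}\label{lem:Cubes}
The bundle $\xi_j$ lifts to $\BOc{j}$, and $\xi_4$ lifts to $\BOc{8}$.
\end{lemma}
\begin{proof}
The bundle $\xi_j$ is pulled back from the smash power $(\R P^\infty)^{\wedge j}$, which is $(j-1)$-connected. For $j=4$, the obstruction to lifting further to $\BOc{5}=\BOc{8}$ lies in $H^4\big((\R P^\infty)^{\wedge4};\Z\big)$. This group vanishes, since $H_3=0$ and $H_4=\Z/2$.
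\end{proof}

\begin{cor}\label{cor:Obstructions}
If $K$ surjects onto $C_2^{r}$ with $r\geq1$, then $(K,n)$ has a M\"obius obstruction for all $n\leq r+1$. If $K$ surjects onto $C_2^3$, then $(K,8)$ has one.
\end{cor}
\begin{proof}
Let $\sigma_1,\dots,\sigma_r$ be the sign representations given by the surjection, and let $W=\prod(1-\sigma_i)$. No non-empty product of distinct $\sigma_i$ is trivial, so $\dim W^K=1$. The bundle $W\otimes(1-\mu)$ is a pullback of $\xi_{r+1}$.
\end{proof}

\subsection{Smashing with a finite complex}
Results like the next one go back to Bahri--Mahowald \cite{BM} and Hovey--Ravenel \cite{HR}. We do not claim it as new, but the bundles $\xi_j$ give a quick proof.

\begin{prop}\label{prop:Finite}
For each $n\geq 2$, there is a finite spectrum $F$ with $H_*(F;\F_2)\neq0$ such that $\MOc{n}\wedge F$ is a wedge of suspensions of $H\F_2$.
\end{prop}
\begin{proof}
All cohomology is mod $2$. Let $P^s_t$ be the Milnor basis element $Sq(0,\dots,0,2^s)$, with $2^s$ in the $t$th place. We use the theorem of Adams and Margolis \cite{AM}: a bounded below module over a sub-Hopf algebra of the Steenrod algebra is free if and only if its $P^s_t$-homology vanishes for each $P^s_t$ in the subalgebra with $s<t$.

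Let $U\in H^0\MOc{n}$ be the Thom class. We first check that $P^0_tU\neq0$ for $t\geq n$. By Lemma~\ref{lem:Cubes}, it is enough to do so on the Thom class of $\xi_n$. The primitive $P^0_t$ multiplies that class by
\[
\sum_{S\subset\{1,\dots,n\}}\Big(\sum_{i\in S}x_i\Big)^{2^t-1},\qquad x_i=w_1(\sigma_i).
\]
The monomial $x_1x_2^2\cdots x_{n-1}^{2^{n-2}}x_n^{2^t-2^{n-1}}$ can occur only in the term where $S$ is the whole set. Its exponents have disjoint binary expansions, so its multinomial coefficient is odd. The sum is therefore non-zero.

Let $E_t$ be the sub-Hopf algebra spanned by the $Sq(0,\dots,0,i)$, with $i<2^t$ in the $t$th place. It contains $P^s_t$ for all $s<t$, and its only non-zero primitive is $P^0_t$. For $t\geq n$, the coalgebra map $E_t\to H^*\MOc{n}$ given by acting on $U$ is injective on primitives, hence injective. By Milnor--Moore \cite[3.9, 4.4]{MM}, the connected module coalgebra $H^*\MOc{n}$ is then free over $E_t$.

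The finitely many $P^s_t$ with $s<t<n$ lie in one of the finite subalgebras $A(m)$. By Mitchell \cite{Mitchell}, there is a finite spectrum $F$ whose cohomology is non-zero and free over $A(m)$. Its integral homology is finite, and we replace $F$ by its $2$-primary summand. Over a connected Hopf algebra, the tensor product of a free module with any module is free. Hence $H^*\MOc{n}\otimes H^*F$ is free over $A(m)$ and over every $E_t$ with $t\geq n$. All of its $P^s_t$-homologies vanish, and so it is free over the Steenrod algebra.

A basis gives a map from $\MOc{n}\wedge F$ to a wedge of suspensions of $H\F_2$ which is an isomorphism in cohomology. Both spectra are bounded below with finite $2$-groups as homotopy groups, so the map is an equivalence.
\end{proof}

\begin{thm}\label{thm:Vanishing}
If $n\geq2$, if $K\notin\cE$, and if $(K,n)$ has a M\"obius obstruction, then $\Phi^K\MOc{n}\simeq\ast$.
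\end{thm}
\begin{proof}
With $F$ as in Proposition~\ref{prop:Finite}, the spectrum
\[
\big(\Phi^K\MOc{n}\big)\wedge F\simeq\Phi^K\big(\MOc{n}\wedge F\big)
\]
is a module over $\Phi^KH\F_2$, which is contractible by Theorem~\ref{thm:Table}. On the other hand, $\Phi^K\MOc{n}$ is a wedge of suspensions of $H\F_2$ by Lemma~\ref{lem:Mobius}. Since $H\F_2\wedge F\not\simeq\ast$, the wedge is empty.
\end{proof}

\subsection{The defect base of string bordism}
For $n=8$, the obstructions we have found account for all of the undecided groups.

\begin{thm}\label{thm:String}
We have
\[
\cD(\MString)=\Aodd\cup\cE\cup\Atwo.
\]
\end{thm}
\begin{proof}
The right-hand side is closed under subgroups. By Theorem~\ref{thm:Criterion} and Corollary~\ref{cor:Sandwich}, it remains to show that $\Phi^K\MString\simeq\ast$ when $K$ is an abelian $2$-group of rank at least three which is not elementary. This follows from Corollary~\ref{cor:Obstructions} and Theorem~\ref{thm:Vanishing}.
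\end{proof}

\begin{cor}\label{cor:StringQuillen}
Let $G$ be a finite $2$-group and $X$ a $G$-space. Form the following limits over the orbit categories of the indicated families.
\begin{enumerate}
\item Restriction
\[
\MString^*(X_{hG})\to\lim_{H\in\cE\cup\Atwo}\MString^*(X_{hH})
\]
is a uniform $\mathcal N$-isomorphism: a fixed power of each element of the kernel is zero, and a fixed power of each element of the target is in the image.
\item Restriction
\[
\MString^*(X_{hG})\to\lim_{H\in\Atwo}\MString^*(X_{hH})
\]
becomes an isomorphism after inverting $2$.
\end{enumerate}
\end{cor}
\begin{proof}
For an $\cF$-nilpotent commutative ring $G$-spectrum, restriction to the limit over $\cF$ is a uniform $\mathcal N$-isomorphism, and it is an isomorphism after inverting $|G|$ \cite[\S1.2]{MNN19}. This gives the first part. For the second, apply the same result to $F(X_+,\underline{\MString})[1/2]$. Its $K$-geometric fixed points form a module over $(\Phi^K\MString)[1/2]$, which vanishes for $K\notin\Atwo$ by Theorem~\ref{thm:String}, Corollary~\ref{cor:Obstructions} and Lemma~\ref{lem:Mobius}.
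\end{proof}

\begin{remark}
The bundles $\xi_2$ and $\xi_3$ lift to $BSO$ and $B\mathit{Spin}$. Theorem~\ref{thm:Vanishing} therefore also recovers the $2$-primary upper bounds for $MSO$ and $\MSpin$ in \cite{MNN19}, without using a splitting of either spectrum.
\end{remark}

For the higher covers, the same method bounds both the rank and the third invariant factor.

\begin{thm}\label{thm:Upper}
For each $n\geq5$ there is an integer $e$ with the following property. Every $2$-group in $\cD(\MOc{n})$ is either elementary abelian, or abelian of rank at most $n-2$ with no subgroup isomorphic to $(C_{2^e})^3$.
\end{thm}
\begin{proof}
The class described is closed under subgroups, so it suffices to show that $\Phi^K\MOc{n}\simeq\ast$ for abelian $2$-groups $K$ outside it. Groups of rank at least $n-1$ are covered by Corollary~\ref{cor:Obstructions} and Theorem~\ref{thm:Vanishing}.

Now let $Z_e=B(C_{2^e})^3\times S^1$, so that the quotient maps give a tower $\dots\to Z_2\to Z_1$. The bundle $(1-\sigma_1)(1-\sigma_2)(1-\sigma_3)\otimes(1-\mu)$ over $Z_1$ lifts to $\BOc{8}$. Suppose that its pullback to some $Z_e$ lifts to $\BOc{m}$ with $m\geq8$. The obstruction to lifting to $\BOc{m+1}$ lies in $H^m(Z_e;\pi_mBO)$. The colimit of these groups over $e$ is the continuous cohomology
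\[
H^m(\Z_2^3;\pi_mBO)\oplus H^{m-1}(\Z_2^3;\pi_mBO).
\]
The profinite group $\Z_2^3$ has cohomological dimension $3$, so its cohomology with any discrete coefficients vanishes above degree $4$ \cite[I.3.2]{Serre}. The obstruction therefore dies when $e$ is increased.

After finitely many steps we obtain a M\"obius obstruction for $((C_{2^e})^3,n)$. An abelian group which contains $(C_{2^e})^3$ also surjects onto it, and M\"obius obstructions pull back along surjections. Theorem~\ref{thm:Vanishing} finishes the proof.
\end{proof}

\section{Square roots of Thom classes}\label{sec:Roots}
We now show that the answer for $\MString$ does not persist for the higher covers. A real bundle $\xi$ need not have a Thom class in $MU$, but $2\xi=\xi\otimes\C$ always has one. We will take a square root of that class by Newton's method. Each step doubles the range of the approximation at the cost of some denominators, and over a highly connected base these grow slowly.

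\subsection{Adjoining denominators}
We first build rings in which the required divisions are possible.

\begin{lemma}\label{lem:Rings}
Let $d_1,d_2,\dots$ be positive integers. There is a sequence of connective $E_2$-rings
\[
MU=M_0\xrightarrow{f_1}M_1\xrightarrow{f_2}M_2\to\cdots
\]
with the following properties.
\begin{enumerate}
\item The map of spectra $\tau_{\geq3d_l}f_l$ is divisible by $2$.
\item If $m$ is a positive multiple of $d_l$, then there is a map of spectra $\tau_{<m}M_l\to\tau_{<m}M_{l-1}$ whose composite with $\tau_{<m}f_l$ is multiplication by $2^{m/d_l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from $B_0=MU$, form the iterated Rees rings
\[
B_l=\bigvee_{k\in\Z}\tau_{\geq kd_l}B_{l-1}.
\]
The Whitehead tower is lax symmetric monoidal, so $B_l$ is an $E_\infty$-algebra over $B_{l-1}$. It is connective, with homotopy in even degrees. Let $z_l\in\pi_0B_l$ be the element $1$ of the summand $k=-1$. Multiplication by $z_l$ carries the $k$th summand to the $(k-1)$st by the canonical map. By induction, each $\pi_jB_l$ is a free module over $\Z[z_1,\dots,z_l]$.

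The quotient $B_l/(z_l-2)$ has even homotopy, so the obstruction in $\pi_1$ to a unital multiplication on it vanishes. Burklund's theorem \cite{Burklund} says that if the cofiber $B/v$ has a unital multiplication in the modules over an $E_\infty$-ring $B$, then $B/v^3$ is an $E_2$-algebra over $B$. We may therefore define $E_2$-algebras over $B_l$ by
\[
M_l=\big(M_{l-1}\wedge_{B_{l-1}}B_l\big)\wedge_{B_l}B_l/(z_l-2)^3.
\]

As a module, $M_{l-1}$ is the quotient of $B_{l-1}$ by the elements $(z_i-2)^3$ with $i<l$. These form a regular sequence on every homotopy group, so $M_{l-1}\wedge_{B_{l-1}}\tau_{\geq j}B_{l-1}\simeq\tau_{\geq j}M_{l-1}$. Thus $M_l$ is the cofiber of $(z_l-2)^3$ acting on
\[
N=\bigvee_{k\in\Z}\tau_{\geq kd_l}M_{l-1},
\]
and $f_l$ is induced by the inclusion of the summand $k=0$.

On $\tau_{\geq3d_l}M_{l-1}$, that inclusion is $z_l^3$ times the inclusion of the summand $k=3$. In $\pi_0M_l$ we have $z_l^3=2(3z_l^2-6z_l+4)$. This proves (1).

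For (2), let $a=m/d_l$. Define $\rho\colon N\to\tau_{<m}M_{l-1}$ to be $2^{a-k}$ times the canonical map on the $k$th summand for $k\leq a$, and zero for $k>a$. The canonical map is already null for $k=a$, so $\rho\circ z_l\simeq2\rho$. Hence $\rho$ factors through $M_l$, and then through $\tau_{<m}M_l$. On the summand $k=0$, it is $2^a$ times the canonical map.
\end{proof}

\begin{thm}\label{thm:Roots}
Let $\xi$ be a virtual real bundle of rank zero over an $(n-1)$-connected space $Y$, and let $d$ be a positive integer with $3d<n$. For every $m$ of the form $3d\cdot2^i$, there is a map
\[
Y^\xi\to\tau_{<m}MU
\]
whose restriction to the bottom cell is $2^c$, where $c<4m/d$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:Rings} with $d_{2i+1}=d_{2i+2}=2^id$, and put $m_i=3d\cdot2^i$. Let $t\in MU^0(Y^{2\xi})$ be the Thom class of $\xi\otimes\C$. We use the same letter for its images in other theories. We will construct classes
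\[
s_i\in(\tau_{<m_i}M_{2i})^0(Y^\xi)
\]
which restrict to $1$ on the bottom cell and satisfy $s_i^2=t$.

Apart from the bottom cell, $Y^\xi$ and $Y^{2\xi}$ have cells only in dimensions at least $n>m_0$. A class of degree zero in their $\tau_{<m_0}MU$-cohomology is therefore the same thing as its restriction to the bottom cell. This gives $s_0$.

Suppose that $s=s_i$ has been constructed. Write $m=m_i$ and $I_l=\tau_{\geq m}\tau_{<2m}M_l$. The map $\tau_{<2m}M_l\to\tau_{<m}M_l$ is a square-zero extension by $I_l$, so its boundary map $\partial$ is a derivation \cite[\S7.4.1]{HA}. By Lemma~\ref{lem:Rings}, both of the maps $I_{2i}\to I_{2i+1}\to I_{2i+2}$ are divisible by $2$.

Since $s$ is a Thom class, $\partial s=sw$ for some $w\in I_{2i}^1(Y)$. The untwisted class $w$ commutes with $s$, and so
\[
0=\partial t=s\cdot\partial s+\partial s\cdot s=2tw.
\]
Since $t$ is also a Thom class, $2w=0$. Thus $\partial s$ maps to zero in $I_{2i+1}^1(Y^\xi)$, and the image of $s$ lifts to a class $\tilde s\in(\tau_{<2m}M_{2i+1})^0(Y^\xi)$.

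The difference $\tilde s^2-t$ comes from $I_{2i+1}^0(Y^{2\xi})$. After mapping to $M_{2i+2}$, we can therefore write $\tilde s^2=t(1+2y)$ with $y$ coming from $I_{2i+2}^0(Y)$. Put $s_{i+1}=\tilde s(1-y)$. Since $y^2=0$, we have $s_{i+1}^2=t$. This completes the induction.

Finally, compose $s_i$ with the maps
\[
\tau_{<m_i}M_{2i}\to\dots\to\tau_{<m_i}M_0
\]
of Lemma~\ref{lem:Rings}(2). On the bottom cell we obtain $2^c$, where
\[
c=\sum_{l=1}^{2i}\frac{m_i}{d_l}=12(2^i-1)<\frac{4m_i}{d}.\qedhere
\]
\end{proof}

\subsection{Every abelian group occurs}
We compare these denominators with the rate at which an Euler class becomes visible on the skeleta of a classifying space.

\begin{thm}\label{thm:Lower}
Let $A$ be an abelian $2$-group of rank $r\geq1$ and exponent $q$. If $n\geq24r^2q^r+4$, then $\Phi^A\MOc{n}\not\simeq\ast$.
\end{thm}
\begin{proof}
Let $d=8r^2q^r+1$, so that $3d<n$. Let $V$ be the reduced complex regular representation of $A$, and let $e\in MU^*(BA)$ be its Euler class. Suppose that $\Phi^A\MOc{n}\simeq\ast$. By Remark~\ref{rmk:Euler}, some $a_V^N$ has zero image in $\MOc{n}^0(BA^{-NV})$.

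Fix a large $m=3d\cdot2^i$, and apply the map $\MOc{n}\to\tau_{<m}MU$ of Theorem~\ref{thm:Roots}. Since $a_V^N$ comes from the sphere, we find that $2^ca_V^N$ vanishes in $\tau_{<m}MU$-cohomology. By the Thom isomorphism, so does $2^ce^N$. This class has non-negative degree and lifts to $\tau_{\geq m}MU$. It therefore pulls back to zero on every complex of dimension less than $m$ mapping to $BA$.

Let $E$ be Morava $E$-theory of height $r$ at $2$, with $E_0=\Z_2[[u_1,\dots,u_{r-1}]]$ and maximal ideal $\mathfrak m$. We map our classes to $E$-cohomology and use periodicity to place them in degree zero. Writing $A=C_{q_1}\times\dots\times C_{q_r}$, we have
\[
E^0(BA)=E_0[[x_1,\dots,x_r]]/\big([q_1](x_1),\dots,[q_r](x_r)\big),
\]
a finite free $E_0$-module, and $E^1(BA)=0$ \cite[\S5]{HKR}. Modulo $\mathfrak m$, the series $[q](x)$ is a unit times $x^{q^r}$. Hence $x_j^{q^r}\in\mathfrak mE^0(BA)$ for each $j$.

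Put
\[
k=\Big\lfloor\frac{m}{2r^2q^r}\Big\rfloor,\qquad \ell=rq^rk,\qquad J=(2^k,u_1^k,\dots,u_{r-1}^k).
\]
Since $\mathfrak m^{rk}\subset J$, each $x_j^\ell$ lies in $JE^0(BA)$. The ideal $J$ acts trivially on the $E$-module $E/J$, because each generator $v$ acts trivially on $E/v$, the obstruction lying in $\pi_1(E/v)=0$. Thus $x_j^\ell$ acts as zero on the $E/J$-cohomology of any space over $BA$.

Consider the product of lens spaces
\[
L=S^{2\ell-1}/C_{q_1}\times\dots\times S^{2\ell-1}/C_{q_r}.
\]
Up to homotopy, $L\to BA$ is an iterated sphere bundle with Euler classes $x_1^\ell,\dots,x_r^\ell$. The Gysin sequences show that
\[
E^0(BA)/J=(E/J)^0(BA)\to(E/J)^0(L)
\]
is injective. Since $\dim L<2r\ell\leq m$, we conclude that $2^ce^N\in JE^0(BA)$.

Setting each $u_j=0$ gives a formal group of height $r$ over $\Z_2$. Its torsion points over $\overline{\Z}_2$ form a group isomorphic to $(\mathbb Q_2/\Z_2)^r$, and we embed the character group of $A$ in this. The embedding defines a ring map $\chi\colon E^0(BA)\to\overline{\Z}_2$, independent of $m$, which carries $J$ into $(2^k)$. The element $\chi(e)$ is a product of coordinates of non-zero torsion points, so it has finite $2$-adic valuation $\nu$. We obtain $k\leq c+N\nu$, and therefore
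\[
\frac{m}{2r^2q^r}-1<\frac{4m}{d}+N\nu.
\]
As $d>8r^2q^r$, this fails for large $m$.
\end{proof}

\begin{cor}\label{cor:Union}
For a fixed finite group $G$ and all sufficiently large $n$, the family $\cD_G(\MOc{n})$ consists of all abelian subgroups of prime power order. No single $n$ has this property for all $G$.
\end{cor}
\begin{proof}
Combine Corollary~\ref{cor:Sandwich} with Theorems~\ref{thm:Upper} and~\ref{thm:Lower}.
\end{proof}

\section{Symplectic bordism}\label{sec:Symplectic}
For $\MSp$ the difficulty lies in a different place. The map $\MSp\to MU$ shows that all abelian $p$-groups occur, and the problem is to exclude the non-abelian ones. The quaternionic splitting principle reduces only to subgroups of $Sp(1)^n$, so it cannot exclude the quaternion group $Q_8$. We must pass from $Sp(1)$ to its maximal torus.

\subsection{Ray's series}
Let $\zeta$ be the tautological bundle over $\HH P^\infty$, and let $x=p_1(\zeta)\in\MSp^4(\HH P^\infty)$ be its Conner--Floyd class, so that $\MSp^*(\HH P^\infty)=\MSp^*[[x]]$ \cite{CF}. Let $s\in\MSp^1(S^1)$ be the suspension of $1$. Ray's classes $\theta_i\in\MSp_{4i-3}$ \cite{Ray} are the coefficients in the expansion
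\begin{equation}\label{eq:Ray}
p_1(\mu\otimes_\R\zeta)=x+s\theta,\qquad\theta=\sum_{i\geq1}\theta_ix^i,
\end{equation}
over $S^1\times\HH P^\infty$. It is customary to write $\phi_i=\theta_{2i}$.

\begin{thm}[{Bakuradze \cite{Bak97}; see also \cite{Bak20}}]\label{thm:Bakuradze}
For all $i\geq1$, we have $\phi_i^4=0$.
\end{thm}

What matters to us is that the exponent is independent of $i$. A theorem of Roush says that $\theta_{2i+1}=0$ for $i\geq1$, which gives $\theta^4=0$. The following weaker statement avoids that theorem.

\begin{lemma}\label{lem:Theta}
We have $\theta^5=0$.
\end{lemma}
\begin{proof}
Let $\theta'=\sum i\theta_ix^{i-1}$. We compute $p_1(\mu_1\otimes\mu_2\otimes\zeta)$ over $S^1\times S^1\times\HH P^\infty$ in two ways. Applying \eqref{eq:Ray} twice gives
\[
x+s_1\theta+s_2\theta+s_1\theta's_2\theta.
\]
On the other hand, $\mu_1\otimes\mu_2$ is the pullback of $\mu$ along the multiplication of $S^1$. This map sends $s$ to $s_1+s_2+\kappa s_1s_2$, where $\kappa$ comes from $\pi_1S^0$. Comparing the coefficients of $s_1s_2$ gives $\theta'\theta=\pm\kappa\theta$. Since $\eta^4=0$, it follows that $(\theta')^4\theta=0$.

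Modulo twice a series of degree three, we have $\theta\equiv x\theta'+\sum\phi_ix^{2i}$. In a graded commutative ring, squaring is additive on elements of odd degree, and their squares are killed by $2$. Hence
\[
\theta^4=x^4(\theta')^4+\sum_{i\geq1}\phi_i^4x^{8i}.
\]
The sum vanishes by Theorem~\ref{thm:Bakuradze}, and the first term is killed by $\theta$.
\end{proof}

Write $\operatorname{End}_\HH(\zeta)=\R\oplus\Lambda$, so that $\Lambda$ is the adjoint bundle. Its sphere bundle is the bundle associated to $\zeta$ with fiber $Sp(1)/T$, where $T$ is the maximal torus. The next result is due to Gorbunov and Ray \cite{GR}. We include a proof in the form we need.

\begin{prop}\label{prop:Adjoint}
The bundle $\Lambda$ has an $\MSp$-Thom class whose Euler class is $\pm\theta$.
\end{prop}
\begin{proof}
Taking graphs identifies the fiberwise one-point compactification of $\R\oplus\Lambda$ with the quaternionic projective bundle of $\zeta\oplus\zeta$. Let $\gamma$ be the tautological line bundle on it. The class $p_1(\gamma)-x$ vanishes on the section at infinity and restricts to a generator on each fiber $\HH P^1$. It is thus a Thom class for $\R\oplus\Lambda$. The compactification of the summand $\R$ is $\R P^1\times\HH P^\infty$, on which $\gamma$ restricts to $\mu\otimes\zeta$. By \eqref{eq:Ray}, our class restricts there to $s\theta$. Desuspending gives the result.
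\end{proof}

\subsection{A splitting principle up to nilpotence}

\begin{thm}\label{thm:Splitting}
Let $W$ be a quaternionic bundle of rank $n$ over a CW-complex $X$, and let $Fl(W)\to X$ be the associated bundle with fiber $Sp(n)/T^n$. Then the kernel $I$ of
\[
\MSp^*(X)\to\MSp^*\big(Fl(W)\big)
\]
satisfies $I^{5^n}=0$.
\end{thm}
\begin{proof}
Let $X_j\to X$ be the associated bundle with fiber $Sp(n)/\big(T^j\times Sp(1)^{n-j}\big)$. Pullback to the quaternionic flag bundle $X_0$ is injective, by the projective bundle theorem \cite{CF}. Each map $X_{j+1}\to X_j$ is the sphere bundle of a pullback of $\Lambda$. By Proposition~\ref{prop:Adjoint} and the Gysin sequence, its kernel in cohomology is generated by a pullback of $\theta$. By Lemma~\ref{lem:Theta}, the fifth power of this kernel is zero. There are $n$ such maps.
\end{proof}

We can now run the flag manifold argument of \cite{Quillen} and \cite{HKR}.

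\begin{thm}\label{thm:Symplectic}
We have $\cD(\MSp)=\cA$.
\end{thm}
\begin{proof}
The ring maps $S^0\to\MSp\to MU$ and Theorem~\ref{thm:Table} show that $\cD(\MSp)$ contains $\cA$ and consists of groups of prime power order. It remains to show that $\Phi^K\MSp\simeq\ast$ when $K$ is not abelian.

Embed $K$ in some $Sp(n)$, and let $M=Sp(n)/T^n$. The isotropy groups of $K$ on $M$ are abelian, so $M^K$ is empty. Let $V$ be the reduced quaternionic regular representation of $K$, with Euler class $e\in\MSp^*(BK)$. The sphere $S(\infty V)$ is the universal space for the family of proper subgroups, and $M$ is compact, so there is a $K$-map $M\to S(NV)$ for some $N$. Thus $e^N$ pulls back to zero on $M_{hK}$. By Theorem~\ref{thm:Splitting}, $e$ is nilpotent, and Remark~\ref{rmk:Euler} applies.
\end{proof}

\begin{cor}
Let $R$ be a homotopy commutative ring spectrum with a ring map $\MSp\to R$. For every finite group $G$ and every $G$-space $X$, restriction
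\[
R^*(X_{hG})\to\lim_{H\in\cA}R^*(X_{hH})
\]
is a uniform $\mathcal N$-isomorphism, and it is an isomorphism after inverting $|G|$.
\end{cor}
\begin{proof}
We have $\cD(R)\subset\cA$ by Corollary~\ref{cor:RingMaps}. Now argue as in Corollary~\ref{cor:StringQuillen}.
\end{proof}

\section{What is left on the table}\label{sec:Table}
For $n>8$ there is a wide gap between Theorems~\ref{thm:Upper} and~\ref{thm:Lower}. The proof of the lower bound uses nothing about $\BOc{n}$ beyond its connectivity, and we expect that most of the loss occurs there.

\begin{conj}\label{conj:Mobius}
Let $n\geq5$, and let $A$ be an abelian $2$-group which is not elementary. Then $\Phi^A\MOc{n}\simeq\ast$ if and only if $(A,n)$ has a M\"obius obstruction.
\end{conj}

One implication is Theorem~\ref{thm:Vanishing}. The other would reduce the remaining cases to a calculation of the skeletal filtration on $KO^{-1}(BA)$. It would also mean that the defect base changes at the first step past $\MString$.

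\begin{example}
The pair $(A,9)$ has no M\"obius obstruction when $A=C_4\times C_2\times C_2$. To see this, write $H^*(BA;\F_2)=\F_2[x,y,z]/(x^2)\otimes\F_2[b]$, with $|x|=|y|=|z|=1$ and $|b|=2$. Given $W$, let $S\subset H^1(BA;\F_2)$ be the set of real one-dimensional characters which occur in $W$ with odd multiplicity. Then
\[
w_{j+1}\big(W\otimes(1-\mu)\big)=w_1(\mu)\sum_{v\in S}v^j.
\]
A lift to $\BOc{9}$ forces these sums to vanish for $0\leq j\leq7$.

Let $u$ range over the span of $y$ and $z$, and note that $(x+u)^j=u^j+jxu^{j-1}$. The coefficients of $x$ for $j=1,3,5,7$ form a Vandermonde system in the four distinct elements $u^2$, so $S$ contains no $x+u$. The equations for $j=0,1,2,3$ then show that $S$ contains no $u$. In particular $0\notin S$, so $\dim W^A$ is even.
\end{example}

We know that this group is absent from the defect base of $\MOc{8}$ and present in that of $\MOc{n}$ for $n\geq13828$. Conjecture~\ref{conj:Mobius} predicts that it enters at $n=9$. We have not been able to decide this.

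\end{document}
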